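\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbB}{{\mathbb B}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qp}{{\mathbb Q}_p}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
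\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\dd}{{\rm d}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\HT}{{\rm HT}}
\newcommand{\Log}{{\rm Log}}
\newcommand{\GL}{{\rm GL}}

\begin{document}

\title[Pro-\'etale cohomology by deletion and restriction]{The pro-\'etale cohomology of Drinfeld's half space by deletion and restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the description of the geometric $p$-adic pro-\'etale cohomology of Drinfeld's half space, including Orlik's filtration on the subspace of exact forms. The cohomology is obtained from that of products of annuli by a Mayer--Vietoris induction. The graded pieces of the filtration are determined by Laurent expansions.
\end{abstract}

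\maketitle

\section*{Introduction}

Fix a finite extension $K$ of $\Qp$, a completed algebraic closure $C=\mathbb C_p$, and write $\Gamma_K={\rm Gal}(\overline K/K)$. Removing all $K$-rational hyperplanes from $\bbP^d_K$, $d\geq1$, leaves a rigid analytic Stein space $\cX$, Drinfeld's half space, on which $G=\GL_{d+1}(K)$ acts.

The groups $H^s(\cX_C,\Qp(s))$ were first computed by Colmez, Dospinescu and Nizio{\l} \cite{CDN1}, through the syntomic and Hyodo--Kato cohomology of a semistable model. Orlik \cite{O2} gave a second proof and added a filtration on the part coming from differential forms. He relies on the acyclic complex on $\bbP^d\setminus\cX$ and the analysis of local cohomology in \cite{O1}. The most direct computation of the cohomology known to us is Bosco's \cite{Bo}. He shows, in the condensed setting, that the cohomology theories given by $\bbB_e$ and $\bbB_{\rm dR}$ satisfy the axioms of Schneider and Stuhler \cite{SS}, and he treats $\bbB^+_{\rm dR}$ by the Poincar\'e lemma.

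We give a more elementary proof of the main theorem of \cite{O2}. Let $D^s\subset\Omega^s$ be the sheaf of closed forms, and let a dagger denote overconvergent sheaves. Let $v^G_P$ be the smooth generalized Steinberg representation and $\cF^G_P$ the functor of Orlik and Strauch \cite{OS}.

\medskip
\noindent{\bf Theorem:} {\it i) For every $s\geq0$ there is an exact sequence of $G\times\Gamma_K$-modules
$$0\to H^0(\cX,\Omega^{\dag,s-1}/D^{\dag,s-1})\hat\otimes_KC\to H^s(\cX_C,\Qp(s))\to v^G_{P_{(d-s+1,1,\ldots,1)}}(\Qp)'\to0,$$
where the last term means $0$ for $s>d$.

ii) For $1\leq s\leq d$, the space $Z^0=H^0(\cX,\Omega^{\dag,s-1}/D^{\dag,s-1})$ has a filtration $Z^0\supset Z^1\supset\dots\supset Z^d=0$ by closed $G$-stable subspaces, with isomorphisms of locally analytic $G$-representations
$$(Z^j/Z^{j+1})'\cong\cF^G_{P_{(j+1,d-j)}}\big(H^{d-j}_{\bbP^j_K}(\bbP^d_K,\Omega^{s-1}/D^{s-1}),St_{d-j}\big),\qquad 0\leq j<d.$$
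Here the local cohomology is algebraic, for the Zariski topology, and $St_{d-j}$ is the Steinberg representation of the factor $\GL_{d-j}(K)$ of the Levi subgroup.}

\medskip
For i) we show that the Hodge--Tate map embeds $H^s(\cX_C,\Qp(s))$ into $\Omega^s(\cX_C)$, and we find its image. The space $\cX$ is exhausted by polydiscs from which finitely many tubes around hyperplanes have been removed. The main point is to give these tubes \emph{different} radii. Near the thinnest tube the space is then the product of an annulus with a space of the same kind, so the Mayer--Vietoris sequence removes one tube at a time. Period rings occur only in one Koszul computation on a product of annuli.

For ii) we filter exact rational forms by the number of hyperplanes along which they have poles. The Steinberg representation appears because a \v Cech cocycle satisfies its defining relations. The linear forms which we have to construct are read off from Laurent expansions, and the one estimate needed comes from the noetherianity of a polynomial ring over $O_K$.

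Several ideas are borrowed. Deletion and restriction is the classical induction for complex arrangements \cite{OT}; tubular arrangements are studied for other sheaves in \cite{J}. Logarithmic forms on $\cX$ were used in \cite{dS,IS}, and Hodge--Tate symbols in \cite{CDN2}. The Koszul computation is a variant of those in \cite{BMS,LB}; for polydiscs see also \cite{CN}. Lemma \ref{steinberg} and its proof come from \cite[\S3]{SS}. The plan for ii), namely a filtration by poles, an integral transform and explicit preimages, is that of Schneider and Teitelbaum for $\Omega^d$ \cite{ST1}, which Pohlkamp \cite{P} carried over to $\cO$. Our contribution is the induction with different radii, together with the \v Cech and lattice arguments that make this plan work quickly in all degrees.

Besides the basics of \'etale cohomology, rigid geometry and functional analysis, we quote four results: the irreducibility of generalized Steinberg representations, Scholze's computation of $R^s\nu_*\widehat\cO$, the basic properties of two period sheaves, and the Bloch--Ogus resolution. The last serves only to identify the Zariski local cohomology group in the statement. Each is stated where it is used. No earlier computation of a cohomology group of $\cX$ enters, apart from Kiehl's Theorem B, and from \cite{OS} we need only the definition of $\cF^G_P$.

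Section 1 contains the algebra. Section 2 computes the cohomology of polydiscs with tubes removed. Both parts of the theorem are proved in Section 3.

\vspace{0.5cm}
{\it Notation:} We normalize $|p|=p^{-1}$ and fix a uniformizer $\pi$ of $O_K$. Let $V=Kx_0\oplus\dots\oplus Kx_d$ be the space of linear forms on $\bbP^d_K$. The group $G$ acts on points by $q\mapsto qg^{-1}$, so that $V$ is its standard representation. Standard parabolic subgroups are block lower triangular. Thus $P_{(j+1,d-j)}$ is the stabilizer of $\langle x_{j+1},\dots,x_d\rangle$ and of its zero locus $\bbP^j_K$, and $G/P_{(d-s+1,1,\dots,1)}$ is the set of flags $W_1\subset\dots\subset W_s\subset V$ with $\dim W_i=i$. The Lie algebras of $G$ and of its diagonal torus are $\frg$ and $\frt$.

We write $\cP(W)$ for the profinite set of lines in a finite-dimensional $K$-vector space $W$, and we often denote a line by a generator. A prime on a locally convex space denotes the strong dual. Cohomology with coefficients in $\Qp=(\varprojlim\Z/p^n)[1/p]$ is pro-\'etale, and $\Omega^{-1}=0$. By \cite[\S1]{SS} the affinoids
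$$\cX_n=\{x:\ |\ell(x)|\geq|\pi|^n\max\nolimits_i|x_i|\text{ for all unimodular }\ell\in V\}$$
form a Stein exhaustion of $\cX$. Coherent sheaves on Stein spaces are acyclic \cite{K}.

\section{Algebraic preparations}

Let $0\leq s<\dim W$. We call a map $\phi$ from $\cP(W)^{s+1}$ to an abelian group a \emph{cocycle} if it vanishes on linearly dependent tuples and satisfies
$$\sum\nolimits_{i=0}^{s+1}(-1)^i\phi(\ell_0,\dots,\widehat{\ell_i},\dots,\ell_{s+1})=0.$$
The relation for $(\dots,\ell,\ell',\ell,\dots)$ shows that $\phi$ is alternating. The relation for $(\dots,\ell,\ell',\dots)$ shows the following, for any equivalence relation on $\cP(W)$.

\smallskip
\noindent$(*)$ {\it If a cocycle vanishes on all tuples with two equivalent entries, then its values depend only on the equivalence classes of the entries.}

\smallskip
For $k\in\{\Qp,K\}$, let $\cC^s(W,k)$ be the space of locally constant $k$-valued cocycles. Let $v_s(W,k)$ be the space of locally constant functions on flags $W_1\subset\dots\subset W_s\subset W$, $\dim W_i=i$, modulo the sums of functions independent of one of the $W_i$. This is a generalized Steinberg representation of $\GL(W)$. Such representations are irreducible over $\mathbb C$ \cite[Ch.~X]{BW}, hence over $k$. We have $v_s(V,k)=v^G_{P_{(d-s+1,1,\dots,1)}}(k)$, and $s=\dim W-1$ gives the Steinberg representation.

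\begin{Lemma}\label{steinberg}
There is a $\GL(W)$-isomorphism $\cC^s(W,k)\cong v_s(W,k)$.
\end{Lemma}

\begin{proof}
We may assume $s\geq1$. Write $C^\infty$ for locally constant $k$-valued functions. Let $S_b\subset\cP(W)^{b+1}$ be the closed set of tuples whose span has dimension $\leq s$. The complex $C^\infty(\cP(W)^{\bullet+1})$ resolves $k$ and surjects onto $C^\infty(S_\bullet)$. The kernel begins in degree $s$, where its cohomology is $\cC^s(W,k)$. So $\cC^s(W,k)$ is the reduced cohomology $\tilde H^{s-1}(C^\infty(S_\bullet))$. Let $Fl_a$ be the profinite set of flags $0\neq W_0\subsetneq\dots\subsetneq W_a$ with $\dim W_a\leq s$. By definition $\tilde H^{s-1}(C^\infty(Fl_\bullet))=v_s(W,k)$.

Both complexes map to the double complex of locally constant functions on the sets
$$\{(W_\bullet,\ell)\in Fl_a\times S_b:\ \ell_i\subset W_0\text{ for all }i\}.$$
It suffices to see that the augmented rows and columns are exact. They are the global sections of complexes of sheaves on the profinite sets $Fl_a$ and $S_b$, so this can be checked on fibres. The fibre over $W_\bullet$ is $\cP(W_0)^{\bullet+1}$, which is acyclic. The fibre over $\ell$ consists of the flags whose members contain the span of $\ell$. It is a cone with this span as an isolated vertex, so it is acyclic too.
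\end{proof}

For the rest of this section we work on the scheme $\bbP^d=\bbP^d_K$ with the Zariski topology, and we fix $1\leq s\leq d$. Recall that $H^i(\bbP^d,\Omega^q)$ vanishes for $i\neq q$ and has $\frt$-weight zero for $i=q$. For $\ell\in\cP(V)^k$, let $U_\ell$ be the complement of the hyperplanes $\ell_i=0$. Put
$$E(\ell)=\dd\,\Omega^{s-1}(U_\ell),\qquad E_k=\sum\nolimits_{\ell\in\cP(V)^k}E(\ell),\qquad E_0=0 .$$
The $E_k$ form an increasing sequence of spaces of rational forms, stable under $G$ and $\frg$.

\begin{Lemma}\label{fractions}
If $\ell\in\cP(V)^k$ is dependent, or if $k=d+1$, then $E(\ell)\subset E_{k-1}$. In particular $E_k=E_d$ for $k\geq d$.
\end{Lemma}

\begin{proof}
The quotient of $\Omega^{s-1}(U_\ell)$ by $\sum_i\Omega^{s-1}(U_{(\ell_1,\dots,\widehat{\ell_i},\dots,\ell_k)})$ is the \v Cech group $H^{k-1}(\bigcup_iU_{\ell_i},\Omega^{s-1})$. If $\ell$ is dependent, it vanishes because fewer than $k$ affines cover the union. Otherwise it is $H^d(\bbP^d,\Omega^{s-1})=0$.
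\end{proof}

Now fix $0\leq j<d$ and put
$$c=d-j,\quad I=\{j+1,\dots,d\},\quad x_I=(x_i)_{i\in I},\quad Y=\bbP^j_K,\quad P=P_{(j+1,d-j)}.$$
We abbreviate $H^i_Y(\bbP^d,-)$ to $H^i_Y(-)$. The $c$ affines $U_{x_i}$, $i\in I$, cover $\bbP^d\setminus Y$. So for a vector bundle $\cG$, the group $H^{c-1}(\bbP^d\setminus Y,\cG)$ is a quotient of $\cG(U_{x_I})$, and $H^i_Y(\cG)=H^i(\bbP^d,\cG)$ for $i>c$. Moreover $H^i_Y(\cG)=0$ for $i<c$, since $Y$ has codimension $c$. Set
$$M=H^c_Y(\Omega^{s-1}/D^{s-1}),\qquad\widehat M=H^c_Y\big(\cO(-s)\otimes{\textstyle\bigwedge^s}V\big).$$
Writing forms in homogeneous coordinates makes $\Omega^s$ a subbundle of $\cO(-s)\otimes\bigwedge^sV$, so $H^c_Y(\Omega^s)\subset\widehat M$. Consider the monomials $x^\gamma\dd x_J$ with $\#J=s$, $\gamma\in\Z^{d+1}$ and $\sum\gamma_i=-s$. We call one \emph{polar} if $\{i:\gamma_i<0\}=I$, and we let $\pol$ be the operator which discards all other monomials. As $\cO(-s)$ has no cohomology on $\bbP^d$, the \v Cech complex shows that the polar monomials form a basis of $\widehat M$.

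\begin{Proposition}\label{local}
a) The differential embeds $M$ into $H^c_Y(\Omega^s)\subset\widehat M$.

b) The natural map $H^{c-1}(\bbP^d\setminus Y,\Omega^{s-1})\to M$, which sends the class of $\eta\in\Omega^{s-1}(U_{x_I})$ to $\pol(\dd\eta)$, is surjective.

c) If $\eta\in\Omega^{s-1}(U_{x_I})$ and $\pol(\dd\eta)=0$, then $\dd\eta\in E_{c-1}$.
\end{Proposition}

\begin{proof}
With $\cE^q=\Omega^{q-1}/D^{q-1}$ we have exact sequences
$$0\to D^q\to\Omega^q\to\cE^{q+1}\to0,\qquad 0\to\cE^q\to D^q\to\cH^q\to0 .$$
By Bloch and Ogus \cite[(2.2), (4.2)]{BO}, the de Rham cohomology sheaf $\cH^q$ has a flasque resolution in degrees $0,\dots,q$, whose $i$-th term is a direct sum of constant sheaves on irreducible closed subsets of codimension $i$. Hence $H^i_Y(\cH^q)=0$ unless $c\leq i\leq q$.

a) Descending induction on $q$ gives $H^i_Y(D^q)=H^i_Y(\cE^q)=0$ for $i<c$. Therefore both maps $H^c_Y(\cE^s)\to H^c_Y(D^s)\to H^c_Y(\Omega^s)$ are injective.

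b) Suppose $s\leq c$. For $q<c$ we have $H^*_Y(\cH^q)=0$, and $H^i_Y(\Omega^q)=0$ for $i>c$. Ascending induction on $q$ gives $H^i_Y(D^q)=0$ for $i>c>q$. So $H^c_Y(\Omega^{s-1})\to M$ is onto, and we conclude by $H^c(\bbP^d,\Omega^{s-1})=0$.

Suppose $s>c$. A polar monomial of weight zero would have $J=I$, so $M$ is spanned by vectors $m$ of non-zero weight. Choose $\xi\in\frt$ with $\xi m=m$. As $\dd m=0$, Cartan's formula gives $m=\dd\iota_\xi m$. The class $\iota_\xi m\in H^c_Y(\Omega^{s-1})$ has non-zero weight. It therefore dies in $H^c(\bbP^d,\Omega^{s-1})$ and comes from $\bbP^d\setminus Y$.

c) Forms of weight zero are closed, so we may assume that $\eta$ has a non-zero weight, say $\xi\eta=\eta$ with $\xi\in\frt$. The class of $\dd\eta$ in $H^{c-1}(\bbP^d\setminus Y,\Omega^s)$ comes from $\bbP^d$, hence is zero. For $c=1$ this says $\dd\eta=0$. For $c>1$ it says $\dd\eta=\sum_{i\in I}\omega_i$ with $\omega_i\in\Omega^s(U_{x_{I\setminus i}})$, and then $\dd\eta=\dd\iota_\xi\dd\eta=\sum\dd\iota_\xi\omega_i$.
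\end{proof}

Let $N$ be the unipotent radical opposite to $P$. It is the vector group of substitutions $x_b\mapsto x_b+\sum_{a\leq j}u_{ab}x_a$, $b\in I$. Its Lie algebra $\frn$ has the commuting basis $\xi_{ab}=x_a\partial/\partial x_b$, and we write $\xi^\nu$ for monomials in these.

\begin{Lemma}\label{estimate}
The $U(\frn)$-module $M$ has finitely many generators $m_i$ with the following property. Let $\Theta\geq1$, and let $\mu$ be a linear form on $M$ with $|\mu(\xi^\nu m_i)|=O(\Theta^{|\nu|})$. Then $\mu$ has an extension to $\widehat M$ which satisfies, on polar monomials,
$$|\mu(x^\gamma\dd x_J)|=O\big((p\Theta)^{\gamma_0+\dots+\gamma_j}\big).$$
\end{Lemma}

\begin{proof}
For multi-indices $\alpha$ on $\{0,\dots,j\}$ and $\beta$ on $I$ with $|\beta|=|\alpha|+s-c$, put
$$e_{\alpha\beta}=x^\alpha\partial^\beta(x_{j+1}\cdots x_d)^{-1}.$$
The $e_{\alpha\beta}\dd x_J$ are the polar monomials multiplied by $\pm\beta!$. Let $\widehat\Lambda$ be their $O_K$-span, graded by $|\alpha|+\#(J\setminus I)$. The operator $\xi_{ab}$ has degree one. It sends $e_{\alpha\beta}\dd x_J$ to $e_{\alpha+1_a,\beta+1_b}\dd x_J$, plus possibly a term $\pm e_{\alpha\beta}\dd x_{J'}$ with $\#(J'\cap I)<\#(J\cap I)$. So $\widehat\Lambda$ is generated over the noetherian ring $O_K[\xi_{ab}]$ by the finitely many $e_{\alpha\beta}\dd x_J$ with $\alpha=0$ or $\beta=0$.

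The submodule $\Lambda=M\cap\widehat\Lambda$ is graded, because $M$ is $\frt$-stable. Let the $m_i$ be finitely many homogeneous generators of $\Lambda$. Then $|\mu|=O(\Theta^k)$ on the part $\Lambda_k$ of degree $k$. This is a direct summand of the finite free $O_K$-module $\widehat\Lambda_k$. Extend $\mu$ by zero on a complement, and use $|\beta!|\geq p^{-|\beta|}$.
\end{proof}

As $P$ acts algebraically on $\widehat M$, the lemma also shows that $M$ lies in the category $\cO^\frp_{\rm alg}$ on which $\cF^G_P$ is defined.

\section{Pro-\'etale cohomology of some linear domains}

We use two general facts from $p$-adic Hodge theory.

\smallskip
(A) \cite[Prop.~3.23, Lemma 3.24]{Sch} Let $X$ be a smooth rigid space over $C$, and let $\nu$ be the projection from its pro-\'etale to its \'etale site. There is a unique isomorphism of graded $\cO_X$-algebras $\bigoplus_sR^s\nu_*\widehat\cO(s)\cong\bigoplus_s\Omega^s_X$ which sends the Kummer class of a unit $f$ to $\dlog f$. For $X$ Stein it follows that $H^s(X,\widehat\cO(s))=\Omega^s(X)$. The inclusion $\Qp\subset\widehat\cO$ gives multiplicative maps
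$$\HT:H^s(X,\Qp(s))\to\Omega^s(X).$$
By uniqueness they are functorial, also for semilinear automorphisms.

\smallskip
(B) Fix a rational number $r$ with $1/p<r<1$. For an affinoid perfectoid $S={\rm Spa}(R,R^+)$ over $C$, the ring $W(R^{\flat+})[1/p,1/[p^\flat]]$ carries the norms $\|\sum p^n[y_n]\|_\rho=\max_np^{-n}|y_n|^\rho$. Let $\bbB(S)$ be its completion for the two norms with $\rho=r,pr$, and $\bbB_1(S)$ its completion for $\rho=r$. These define pro-\'etale sheaves which, like $\widehat\cO$, are acyclic on affinoid perfectoids. Let $\varepsilon\in C^\flat$ be a compatible system of primitive $p$-power roots of unity, $q=[\varepsilon]$ and $t=\log q$. Then $t$ is invertible in $\bbB_1$, and the sequences
\begin{equation}\label{periods}
0\to\Qp\to\bbB\xrightarrow{\varphi-1}\bbB_1\to0,\qquad0\to\bbB\xrightarrow{\ t\ }\bbB\xrightarrow{\ \theta\ }\widehat\cO\to0
\end{equation}
are exact. They remain exact on the sections $B$, $B_1$ over ${\rm Spa}(C,O_C)$. See \cite[\S5]{KL} and \cite[II.2.1, II.2.3, II.2.5]{FS}.

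\smallskip
From now on the radii of discs and annuli lie in $p^\Q$. A \emph{linear domain} is a rigid space over $K$ presented in the form
$$\cU=\cQ\times\{z\in\bbA^e:\ |z_1|,\dots,|z_e|<R,\quad|f_i(z)|>r_i\text{ for }1\leq i\leq m\},$$
where $\cQ$ is a product of open discs and open annuli centred at $0$, the $f_i\in K[z]$ have degree $\leq1$, and $R,r_i\in p^\Q$ satisfy
\begin{equation}\label{generic}
r_i/r_k\notin|K^\times|\quad\text{for }i\neq k .
\end{equation}
It is a Stein space, possibly empty. Its \emph{walls} are the $f_i$ and the coordinates of the annuli. Polynomials in the coordinates and the inverses of the walls are dense in $\cO(\cU)$. Let $\Log^s(\cU)$ be the finite-dimensional $\Qp$-span of the $s$-fold products of the forms $\dlog f$, for $f$ a wall. Our aim is the following result.

\begin{Proposition}\label{domains}
Let $\cU$ be a linear domain and $s\geq0$.

a) For $L\in\{K,C\}$, the space of closed $s$-forms on $\cU_L$ is $\dd\Omega^{s-1}(\cU_L)+L\cdot\Log^s(\cU)$.

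b) A form on $\cU$ which is exact on the members of an admissible covering is exact.

c) The map $\HT$ is injective on $H^s(\cU_C,\Qp(s))$, with image $\dd\Omega^{s-1}(\cU_C)+\Log^s(\cU)$.
\end{Proposition}

One inclusion in c) is formal. The image of $\HT$ is a $\Qp$-algebra containing $\dlog f$ for each unit $f$. It also contains $\dd g$ for each function $g$. Indeed, on each affinoid of an exhaustion take $p^{-n}$ times the Kummer class of $\exp(p^ng)$, for $n$ large. These classes are independent of $n$, so they lift to $\cU_C$ by the Milnor sequence. Finally, every exact form is a finite sum of products $\dd g_1\wedge\dots\wedge\dd g_s$, since $\cU$ has global coordinates.

Next consider a product of open discs and annuli over $L$, with coordinates $T_i$. A form on it is a convergent sum $\omega=\sum_a\omega_a$ of its components of multidegree $a$. For each $a\neq0$ choose an index $i=i(a)$ with $a_i\neq0$. If $\omega$ is closed, Cartan's formula gives
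\begin{equation}\label{poincare}
\omega=\omega_0+\dd\sum\nolimits_{a\neq0}a_i^{-1}\iota_{T_i\partial/\partial T_i}\,\omega_a,\qquad\omega_0\in L\cdot\Log^s .
\end{equation}
The series converges because the domain is open and $|a_i|^{-1}$ grows at most linearly in $a$.

\begin{Lemma}\label{annuli}
Assertion c) holds for a product of open annuli.
\end{Lemma}

\begin{proof}
Let $\cA$ be such a product over $C$, with coordinates $T_1,\dots,T_e$. We trivialize Tate twists by $\varepsilon$. Exhaust $\cA$ by products $\cA_k$ of closed annuli, each in the interior of the next. Extracting all $p$-power roots of the $T_i$ gives an affinoid perfectoid $\Z_p^e$-torsor $\tilde\cA_k={\rm Spa}(R,R^+)$ over $\cA_k$. The monomials $(T^\flat)^a$, $a\in\Z[1/p]^e$, form an orthogonal basis of $R^\flat$, with norms $w_k(a)=\sup_{\cA_k}|T^a|$. Write $[T]^a$ for their Teichm\"uller lifts. Then
$$\bbB(\tilde\cA_k)=\Big\{\sum\nolimits_ab_a[T]^a:\ b_a\in B,\quad\|b_a\|_\rho\,w_k(a)^\rho\to0\text{ for }\rho=r,pr\Big\},$$
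and similarly for $\bbB_1$. Indeed, finite sums are dense, because those in $W(R^{\flat+})$ surject onto $R^{\flat+}/p^\flat$. A finite sum has norm $\max_a\|b_a\|_\rho w_k(a)^\rho$, because each term can be extracted by averaging against a character over the isometries $T^\flat\mapsto\zeta T^\flat$, $\zeta\in\mu_n^e$, with $n$ large and prime to $p$.

By Cartan--Leray, $R\Gamma(\cA_k,\bbB)$ is the Koszul complex of the generators of $\Z_p^e$ acting on this space. The restriction maps have dense image, so there is no $\varprojlim^1$. Hence $R\Gamma(\cA,\bbB)$ is the complex of series $\sum b_a[T]^a$ converging for all $k$, with $b_a\in B\otimes_{\Qp}\Log^\bullet$, and with differential
\begin{equation}\label{koszul}
b_a\longmapsto\sum\nolimits_i(q^{a_i}-1)\dlog T_i\wedge b_a .
\end{equation}
Here we denote the Koszul basis by $\dlog T_i$; it represents the Kummer classes of the $T_i$. The same description holds for $\bbB_1$ and $\widehat\cO$. For $\widehat\cO$, coboundaries have no terms with $a\in\Z^e$. So by (A), the differential form attached to a cocycle is the sum of its terms with $a\in\Z^e$.

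Split the complex as $(B\otimes\Log^\bullet)\oplus\cN$, where $\cN$ collects the terms with $a\neq0$. We claim that $t$ is null-homotopic on $\cN$. For a non-zero integer $b$ we have
$$t=(q^b-1)\cdot b^{-1}\sum\nolimits_{n\geq0}(1-q^b)^n/(n+1),\qquad\|q^b-1\|_\rho\leq\|q-1\|_\rho<1 .$$
For $b\in\Z[1/p]\setminus\Z$ we have $1/b\in\Z_p$, so $q^b-1$ divides $q-1$ in $W(O_{C^\flat})$ by the binomial series. In both cases $t/(q^b-1)$ lies in $B$ and has norm $O(\max(1,|b|^{-1}))$. In multidegree $a$, take $t/(q^{a_i}-1)$ times the $i$-th contraction, for some $i$ with $a_i\neq0$. These operators have at most linear growth in $a$, while $w_{k+1}(a)/w_k(a)$ grows exponentially. They therefore define the required homotopy.

The same homotopy works for $\bbB_1$, where $t$ is a unit. Thus
$$H^s(\cA,\bbB)=(B\otimes\Log^s)\oplus H^s(\cN),\quad tH^s(\cN)=0,\quad H^s(\cA,\bbB_1)=B_1\otimes\Log^s .$$
Since $\varphi$ respects the splitting, the first sequence in (\ref{periods}) gives
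$$H^s(\cA,\Qp)=\Log^s\oplus H^s(\cN).$$
By the second, the kernel of $\theta$ on $H^s(\cA,\bbB)$ is $tB\otimes\Log^s$. So $\HT$ is injective.

Finally let $\sum b_a[T]^a$ be a cocycle in $\cN$. For $a\in\Z^e$, divide (\ref{koszul}) by the non-zero-divisor $q-1$ and apply $\theta$. This gives $\sum_ia_i\dlog T_i\wedge\theta(b_a)=0$. So the form $\sum_{0\neq a\in\Z^e}\theta(b_a)T^a$ is closed, and it is exact by (\ref{poincare}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{domains}]
We use induction on $m$.

Let $m=0$, so that $\cU$ is a product of discs and annuli. Then a) is (\ref{poincare}).

For b), choose a product of closed annuli in $\cU$ and in it a Gauss point whose real radii $\rho_i$ are multiplicatively independent modulo $p^\Q$. Its completed residue field consists of the Laurent series $\sum c_aT^a$ with $|c_a|\rho^a\to0$. A locally exact form $\omega$ has a primitive on a rational subdomain containing this point. Expansion into Laurent series commutes with $\dd$, by density of rational functions. Hence $\omega_0=0$, and (\ref{poincare}) applies.

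For c), choose for each disc $|z|<R$ an element $\delta\in K^\times$ with $|\delta|<R^2$. The finite map $T\mapsto T+\delta/T$ presents the disc as the quotient of the annulus $|\delta|/R<|T|<R$ by the involution $T\mapsto\delta/T$. We get a finite map $h:\cA\to\cU_C$ from a product of annuli, and a finite group $\Sigma$ acting transitively on its geometric fibres. We have $Rh_*\Z/p^n=h_*\Z/p^n$, with stalks the functions on these fibres \cite[\S2.6]{H}. So summation over $\Sigma$ maps this sheaf to $\Z/p^n$. Taking the derived limit and inverting $p$ gives a map $Rh_*\Qp\to\Qp$ whose composite with $\Qp\to Rh_*\Qp$ is $\#\Sigma$. Thus $h^*$ is injective, and by Lemma \ref{annuli} so is $\HT$ on $\cU_C$. If $\omega$ lies in the image of $\HT$, restrict it to a product of annuli inside $\cU_C$. The lemma shows that $\omega$ is closed and that $\omega_0$ has coefficients in $\Qp$. Now apply (\ref{poincare}).

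Let $m>0$. If some $|f_i|$ is constant on the polydisc, then $\cU$ is empty or the $i$-th condition can be dropped. Otherwise we rescale the pairs $(f_i,r_i)$ by $K^\times$ so that each $f_i$ has unimodular linear part; then $|f_i(0)|<R$. By (\ref{generic}) the $r_i$ are still distinct. Say $r_m$ is the smallest. After an affine automorphism of the polydisc we have $f_m=z_e$. We may assume $r_m<R$, since otherwise $\cU$ is empty. Put $r'=\min(R,r_1,\dots,r_{m-1})>r_m$.

Let $\cU^+$ be the domain obtained by deleting the $m$-th condition, and put
$$\cV^+=\cU^+\cap\{|z_e|<r'\},\qquad\cV=\cU\cap\cV^+ .$$
Then $\cU^+=\cU\cup\cV^+$ is an admissible covering. For $i<m$ let $\bar f_i=f_i|_{z_e=0}$. Where $|z_e|<r'$ we have $|f_i-\bar f_i|<r_i$, so there the conditions $|f_i|>r_i$ and $|\bar f_i|>r_i$ are equivalent. Consequently
$$\cV^+=\bar\cU\times\{|z_e|<r'\},\qquad\cV=\bar\cU\times\{r_m<|z_e|<r'\},$$
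where $\bar\cU$ is the restriction of $\cU^+$ to $z_e=0$. Thus $\cU^+$, $\cV^+$ and $\cV$ are linear domains with $m-1$ conditions, and the proposition holds for them. On $\cV$ the series $\log(f_i/\bar f_i)$ converges, so
\begin{equation}\label{walls}
\Log^s(\cV)\subset\Log^s(\cU)|_\cV+\dd\Omega^{s-1}(\cV).
\end{equation}

We suppress base change from the notation. Let $\alpha$ be a class on $\cU$ with $\HT(\alpha)=0$. Then $\alpha|_\cV=0$. By Mayer--Vietoris, $\alpha$ extends to a class on $\cU^+$ which vanishes on $\cV^+$. This class is killed by $\HT$, hence is zero. So $\HT$ is injective on $\cU$.

The remaining assertions are proved together. Let $\omega$ be a form on $\cU$ which is closed, resp.\ locally exact, resp.\ in the image of $\HT$. By induction and (\ref{walls}), we have $(\omega-\omega')|_\cV=\dd\eta$ with $\omega'\in L\cdot\Log^s(\cU)$, resp.\ $\omega'=0$, resp.\ $\omega'\in\Log^s(\cU)$. Since $H^1(\cU^+,\Omega^{s-1})=0$, we can write $\eta=\eta_1+\eta_2$ with $\eta_1$ defined on $\cU$ and $\eta_2$ on $\cV^+$. The forms $\omega-\omega'-\dd\eta_1$ and $\dd\eta_2$ glue to a form on $\cU^+$ of the same kind as $\omega$. In the third case this holds because the two cohomology classes agree on $\cV$ by injectivity of $\HT$, and hence come from $\cU^+$. The proposition for $\cU^+$ now gives it for $\cU$.
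\end{proof}

\section{Proof of the theorem}

We use the coordinates $z_i=x_i/x_0$ and regard $f\in V$ as the affine function $f/x_0$. For $n\geq1$, let $f$ run through representatives of the unimodular vectors modulo $\pi^{2n}$. Choose distinct numbers $r_f\in p^\Q$ strictly between $|\pi|^n$ and $|\pi|^{n-1}$. Then
$$\cU_n=\{z\in\bbA^d:\ |z_i|<|\pi|^{-n}\text{ for all }i,\quad|f(z)|>r_f\text{ for all }f\}$$
is a linear domain. If $f'\equiv f$ modulo $\pi^{2n}$, then
\begin{equation}\label{close}
|f'-f|\leq|\pi|^n<|f|\quad\text{on }\cU_n .
\end{equation}
So every unimodular vector has absolute value $>|\pi|^n$ on $\cU_n$, and $\cX_{n-1}\subset\cU_n\subset\cU_{n+1}\subset\cX$. In particular the $\cU_n$ cover $\cX$ admissibly.

\begin{Proposition}\label{limit}
a) We have $H^s(\cX_C,\Qp(s))=\varprojlim H^s(\cU_{n,C},\Qp(s))$.

b) For $L\in\{K,C\}$, the tower $(\dd\Omega^{s-1}(\cU_{n,L}))_n$ has vanishing $\varprojlim^1$. Its limit is $\dd\Omega^{s-1}(\cX_L)$, and this space is closed in $\Omega^s(\cX_L)$.

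c) The differential identifies $Z^0=H^0(\cX,\Omega^{\dag,s-1}/D^{\dag,s-1})$ with $\dd\Omega^{s-1}(\cX)$, and $Z^0\hat\otimes_KC$ with $\dd\Omega^{s-1}(\cX_C)$.
\end{Proposition}

\begin{proof}
For all $q$ we have $\varprojlim^1\Omega^q(\cU_{n,L})=H^1(\cX_L,\Omega^q)=0$. The functor $\varprojlim^1$ is right exact, so it vanishes on the towers of exact forms. By Proposition \ref{domains}, the towers of closed forms and of pro-\'etale cohomology groups are extensions of towers of finite-dimensional spaces by these. So it vanishes on them too. This gives a) and the limit in b). The continuous map of Fr\'echet spaces $\dd:\Omega^{s-1}(\cU_{n,L})\to D^s(\cU_{n,L})$ has finite-dimensional cokernel, hence closed image. This completes b).

On the Stein space $\cX$ all global forms are overconvergent. So $\dd$ identifies $Z^0$ with a space of locally exact forms containing $\dd\Omega^{s-1}(\cX)$. Equality follows from b) and Proposition \ref{domains} b). By the open mapping theorem, the topologies on $Z^0$ as a quotient of $\Omega^{s-1}(\cX)$ and as a subspace of $\Omega^s(\cX)$ agree. Finally, $C$ has a countable Banach basis over $K$, so $-\hat\otimes_KC$ is the passage to null sequences. This preserves surjections and closed embeddings of Fr\'echet spaces.
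\end{proof}

If $\rho_0,\dots,\rho_d\in p^\Q$ are distinct modulo $|K^\times|$, consider the affinoid torus
$$\cT(\rho)=\{x:\ |x_i/x_0|=\rho_i/\rho_0\text{ for all }i\}.$$
On it each non-zero $\ell=\sum c_ix_i\in V$ has a unique term of largest absolute value. We call its index $i(\ell)$ the \emph{dominant index} of $\ell$. In particular $\cT(\rho)\subset\cX$.

\begin{proof}[Proof of part i)]
For $s>d$ everything vanishes by Propositions \ref{domains} and \ref{limit}, so let $s\leq d$. We identify classes with forms by $\HT$ and put
$$H_n=H^s(\cU_{n,C},\Qp(s))/\dd\Omega^{s-1}(\cU_{n,C}).$$
This space is finite-dimensional over $\Qp$. Proposition \ref{limit} gives an exact sequence
$$0\to Z^0\hat\otimes_KC\to H^s(\cX_C,\Qp(s))\to\varprojlim H_n\to0 .$$
Each $g\in G$ maps each $\cU_n$ into some $\cU_{n'}$. So $G\times\Gamma_K$ acts on $\varinjlim H_n'$ and on its dual $\varprojlim H_n$, and the sequence is equivariant.

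By Proposition \ref{domains}, $H_n$ is spanned by the classes of the forms
$$\omega_\ell=\dlog(\ell_1/\ell_0)\wedge\dots\wedge\dlog(\ell_s/\ell_0)=\sum_{i=0}^s(-1)^i\bigwedge_{k\neq i}\dlog\ell_k,\qquad\ell\in\cP(V)^{s+1}.$$
They are defined over $K$, so $\Gamma_K$ acts trivially on $H_n$. The map $\ell\mapsto\omega_\ell$ is a cocycle. Indeed, the second expression gives the relation, and for dependent $\ell$ the forms $\dd(\ell_i/\ell_0)$ are linearly dependent. The class of $\omega_\ell$ in $H_n$ is locally constant in $\ell$, since $\log(f'/f)$ converges in (\ref{close}). We obtain a $G$-equivariant injection
$$\varinjlim H_n'\hookrightarrow\cC^s(V,\Qp),\qquad\lambda\mapsto\big(\ell\mapsto\lambda(\omega_\ell)\big).$$
Its image is non-zero, because the restriction of $\omega_{(x_0,\dots,x_s)}$ to a torus $\cT(\rho)$ is not exact. The target is the irreducible representation $v^G_{P_{(d-s+1,1,\dots,1)}}(\Qp)$ by Lemma \ref{steinberg}. So the map is bijective, and dualizing finishes the proof.
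\end{proof}

We turn to part ii) and return to the notation of Section 1. Let $F_k$ be the closure of $E_k$ in $\Omega^s(\cX)$, and put
$$Z^j=F_{d-j}.$$
This agrees with the previous meaning of $Z^0$. Indeed, rational forms with poles along $K$-rational hyperplanes are dense in each $\Omega^{s-1}(\cU_n)$, hence in $\Omega^{s-1}(\cX)$. So $F_d=\dd\Omega^{s-1}(\cX)$ by Lemma \ref{fractions} and Proposition \ref{limit}.

Fix $j$ and $c=d-j$. Let $W=\langle x_i:i\in I\rangle$ and $St=\cC^{c-1}(W,K)$, on which $P$ acts through $\GL(W)$. By Lemma \ref{steinberg} this is $St_{d-j}$. It carries the finest locally convex topology.

In \cite{OS} one chooses a finite-dimensional $P$-stable subspace $M_0$ generating $M$. Then $\cF=\cF^G_P(M,St)$ is the closed subspace of the locally analytic induction ${\rm Ind}^G_P(M_0'\otimes St)$ annihilated by the kernel of $U(\frg)\otimes_{U(\frp)}M_0\to M$. Equivalently, $\cF$ is the space of linear maps $\Phi:M\to C^{an}(G,St)$, $m\mapsto\Phi_m$, such that
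\begin{equation}\label{functor}
\Phi_{\xi m}(g)=\tfrac{\dd}{\dd\tau}\Phi_m(g\exp\tau\xi)|_{\tau=0},\qquad\Phi_m(gh)=h^{-1}\Phi_{hm}(g)
\end{equation}
for $\xi\in\frg$ and $h\in P$. The group $G$ acts by left translation. The space $\cF$ is of compact type, and the evaluations $\Phi\mapsto\Phi_m(g)(\ell)$ are continuous.

The affines $U_\ell$, $\ell\in\cP(W)$, cover $\bbP^d\setminus Y$. By Proposition \ref{local} b), each $m\in M$ comes from a \v Cech cocycle $(\eta_\ell)_{\ell\in\cP(W)^c}$ for this covering, with $\eta_\ell\in\Omega^{s-1}(U_\ell)$. Define
$$[m,\ell]=\dd\eta_\ell\in F_c/F_{c-1}.$$
For dependent $\ell$ this is zero, by Lemma \ref{fractions}. For $\ell=x_I$ it is independent of the choice of $\eta$, by Proposition \ref{local} c). The same then holds for all independent $\ell$, since $P$ permutes them transitively. By construction $\ell\mapsto[m,\ell]$ is a cocycle, and
\begin{equation}\label{symbol}
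\xi[m,\ell]=[\xi m,\ell],\qquad h[m,\ell]=[hm,h\ell]\qquad(\xi\in\frg,\ h\in P).
\end{equation}

\begin{Lemma}\label{transform}
The formula $\Phi^\lambda_m(g)(\ell)=\lambda(g[m,\ell])$ defines an injective $G$-map $(F_c/F_{c-1})'\to\cF$, $\lambda\mapsto\Phi^\lambda$.
\end{Lemma}

\begin{proof}
Extend $\lambda$ to $\Omega^s(\cX)$ by Hahn--Banach, and let $g$ vary in a compact open set. There is an $n$ such that all the linear forms $\omega\mapsto\lambda(g\omega)$ are continuous for the norm of $\cX_n$. A small rigid polydisc around $1$ in $\GL_{d+1}$ acts on $\cX_n$, so the functions $g\mapsto\lambda(g\omega)$ are locally analytic.

Call two lines equivalent if they have unimodular generators congruent modulo $\pi^{n+1}$. Suppose that $\ell$ has two equivalent entries, say $\ell_1$ and $\ell_2$. Then $\ell_1/\ell_2=\sum_k(1-\ell_2/\ell_1)^k$ on $\cX_n$. So $\eta_\ell$ is a limit on $\cX_n$ of rational forms with poles only along $\ell_1,\ell_3,\dots,\ell_c$. As $\lambda$ kills $gE_{c-1}=E_{c-1}$, we get $\lambda(g\,\dd\eta_\ell)=0$. By $(*)$, the cocycles $\Phi^\lambda_m(g)$ lie in a fixed finite-dimensional subspace of $St$. Thus $\Phi^\lambda_m\in C^{an}(G,St)$, and (\ref{functor}) follows from (\ref{symbol}).

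Equivariance is clear. The elements $g[m,x_I]$ span the image of $E_c$ by Lemma \ref{fractions}, and this image is dense. So the map is injective.
\end{proof}

Let $\cF_0\subset\cF$ consist of the $\Phi$ which vanish outside $N_0P$ for some compact $N_0\subset N$. Let $\cS$ be the space of $\frn$-linear maps $m\mapsto f_m$ from $M$ to the compactly supported locally analytic functions $N\to K$. For $\Phi\in\cF_0$, the finitely many functions $\Phi_{m_i}|_N$ take values in a finite-dimensional subspace of $St$, and so do all their derivatives. Restriction to $N$ therefore gives an embedding
$$\cF_0\subset\cS\otimes St.$$

For $n\geq1$ put $\rho_i=|\pi|^{i/(d+1)}$ if $i\leq j$, and $\rho_i=|\pi|^{n-1+i/(d+1)}$ if $i\in I$. Let $\cT_n=\cT(\rho)$. On $W$ the dominant index does not depend on $n$. For $\ell\in\cP(W)^c$, let $\phi_0(\ell)$ be the sign of $(i(\ell_1),\dots,i(\ell_c))$ if this is a permutation of $I$, and $0$ otherwise. Lines with distinct dominant indices are independent, and an alternating function of $c+1$ elements of $I$ is zero. So $\phi_0$ is a non-zero element of $St$.

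\begin{Lemma}\label{preimage}
For each $f\in\cS$ there is a $\lambda$ such that $\Phi^\lambda$ lies in $\cF_0$ and equals $f\otimes\phi_0$.
\end{Lemma}

\begin{proof}
Let the $m_i$ be as in Lemma \ref{estimate}. The Cauchy estimates give $\Theta\geq1$ with $\sup_N|\xi^\nu f_{m_i}|=O(\Theta^{|\nu|})$. Let $N_n\subset N$ be defined by $|u_{ab}|\leq|\pi|^n$. Choose $n$ so large that $|\pi|^{2-n}\geq p\Theta$ and that the $f_{m_i}$, hence all $f_m$, are given by power series on each coset of $N_n$. Now $f$ is a finite sum of pieces supported on single cosets. After translation we may assume that $f$ is supported on $N_n$.

Put $\mu(m)=f_m(1)$, and extend $\mu$ to $\widehat M$ by Lemma \ref{estimate}. A form on $\cT_n$ has an expansion $\omega=\sum c_{\gamma J}x^\gamma\dd x_J$ with $|c_{\gamma J}|\rho^\gamma\to0$. A polar monomial with $\gamma_0+\dots+\gamma_j=k$ satisfies
$$\rho^\gamma\geq|\pi|^{k-(n-1)(k+s)}\geq(p\Theta)^k.$$
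Hence $\lambda(\omega)=\mu(\pol\omega)$, summed termwise, is a continuous linear form on $\Omega^s(\cT_n)$.

For $0\neq v\in V$, only the variable $x_{i(v)}$ has negative exponents in the expansion of $1/v$. So for any tuple $\ell$ of lines in $V$,
\begin{equation}\label{support}
\lambda(E(\ell))=0\quad\text{unless every element of $I$ is one of the }i(\ell_k).
\end{equation}
In particular $\lambda$ kills $F_{c-1}$ and defines an element of $(F_c/F_{c-1})'$. We compute $\Phi^\lambda$.

Suppose $\Phi^\lambda_m(g)\neq0$. By (\ref{support}), $gW$ has a basis whose dominant indices are the elements of $I$. Then every non-zero vector of $gW$ has its dominant index in $I$. So the coordinate projection $gW\to W$ is bijective, and the preimage $x_b+\sum_{a\leq j}u_{ab}x_a$ of $x_b$ satisfies $|u_{ab}|<\rho_b/\rho_a$. This means $|u_{ab}|\leq|\pi|^n$, that is, $g\in N_nP$.

Next, by (\ref{support}) and $(*)$, the alternating function $\Phi^\lambda_m(1)$ depends only on the dominant indices. Its value at $x_I$ is $\mu(\pol\dd\eta_{x_I})=\mu(m)$. Thus $\Phi^\lambda_m(1)=f_m(1)\phi_0$ for all $m$. Replacing $m$ by $\xi^\nu m$, we see that $\Phi^\lambda_m|_N$ and $f_m\phi_0$ have the same Taylor series at $1$. Both are given by power series on $N_n$, the former because the rigid polydisc $|u_{ab}|\leq|\pi|^n$ acts on $\cT_n$. Hence they are equal.
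\end{proof}

\begin{proof}[Proof of part ii)]
Let $\cF_1\subset\cF$ be the image of $\lambda\mapsto\Phi^\lambda$. The factor $\GL(W)$ of the Levi subgroup preserves $\cF_0\cap\cF_1$. By (\ref{functor}), an element $h$ of it acts by
$$(h\Phi)_m(u)=h\,\Phi_{h^{-1}m}(h^{-1}uh),\qquad u\in N,$$
which is a diagonal action on $\cS\otimes St$. So the $\phi\in St$ with $\cS\otimes\phi\subset\cF_0\cap\cF_1$ form a subrepresentation. It contains $\phi_0$ by Lemma \ref{preimage}, and $St$ is irreducible. Hence $\cF_0\subset\cF_1$.

The space $\cF$ is a module over the locally constant functions on the compact space $G/P$, which is covered by translates of $NP/P$. So $\cF$ is spanned by the $G$-translates of $\cF_0$, and $\cF_1=\cF$. Thus
$$(Z^j/Z^{j+1})'=(F_c/F_{c-1})'\longrightarrow\cF^G_P(M,St)$$
is a $G$-equivariant bijection.

It remains to compare topologies. The Fr\'echet space $\Omega^s(\cX)$ is nuclear, since restriction from $\cX_{n+1}$ to $\cX_n$ is compact \cite[\S1]{ST1}. So its subquotient $F_c/F_{c-1}$ is nuclear, and both sides are of compact type \cite[\S1]{ST2}. The graph is closed, because each linear form $\lambda\mapsto\Phi^\lambda_m(g)(\ell)$ is continuous. Hence the graph is of compact type too. By the open mapping theorem \cite[Prop.~8.8]{S}, its two projections are topological isomorphisms.
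\end{proof}

\begin{Remark}
The proof identifies $H^s(\cX_C,\Qp(s))$ with the space of $s$-forms which, on each $\cU_{n,C}$, are the sum of an exact form and a $\Qp$-linear combination of the $\omega_\ell$. This is a closed $\Qp$-subspace of $\Omega^s(\cX_C)$. For the induced topology, the sequence in i) is a strictly exact sequence of Fr\'echet spaces with continuous $G\times\Gamma_K$-action, by the open mapping theorem.
\end{Remark}

\end{document}
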